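\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{openproblem}[remark]{Open Problem}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}

\title{On the Fibonacci Ratio of Multipass Online Bipartite Matching:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borodin, Pankratov, and Salehi-Abari showed that the \textsc{$k$-pass Category-Advice} algorithm for bipartite matching has approximation ratio exactly $F_{2k}/F_{2k+1}$, where $F_j$ is the $j$th Fibonacci number. We give a short, self-contained proof. The positive result comes from an explicit vertex cover, with no alternating paths and no reduction to graphs with a perfect matching. The negative result runs the same recurrence in the opposite direction.

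The proof also gives a sharper statement: among graphs whose maximum matching has $n$ edges, the worst-case output has exactly $\lceil nF_{2k}/F_{2k+1}\rceil$ edges. Since this holds for every $n$ and $k$, a number of passes that grows with $n$ needs no separate analysis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In online bipartite matching, one side of a graph is known in advance. The vertices of the other side arrive one by one, and each must be matched on arrival or not at all. This paper concerns a deterministic algorithm that reads the arrival sequence several times and, between readings, promotes the vertices it has so far failed to match. We recall the relevant models and then describe our proof.

\paragraph{Adversarial Online Model.} With a single pass, greedy matching attains the ratio $1/2$, which is optimal among deterministic algorithms. The \textsc{Ranking} algorithm of Karp, Vazirani, and Vazirani~\cite{KVV} attains $1-1/e$ by resolving the greedy choices according to a random ranking of the offline side. Its analysis was simplified by Birnbaum and Mathieu~\cite{BM} and recast in primal-dual form by Devanur, Jain, and Kleinberg~\cite{DJK}.

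\paragraph{Advice and Multipass Models.} D\"urr, Konrad, and Renault~\cite{DKR} obtained the ratio $3/5$ by using a first greedy pass as advice for a second. Borodin, Pankratov, and Salehi-Abari~\cite{BPS} extended this algorithm to $k$ passes and found its exact ratio $F_{2k}/F_{2k+1}$. We know of no other proof of their theorem. Eden, Feige, and Feldman~\cite{EFF} consider a similar promotion process in which the arrival order may change between rounds. Here, as in~\cite{BPS}, that order is fixed.

\paragraph{Semi-streaming Model.} Other multipass algorithms achieve better ratios. The auction algorithm of Assadi, Liu, and Tarjan~\cite{ALT}, recently simplified by Konrad, Naidu, Walton, and Wang~\cite{KNWW}, reaches $1-\epsilon$ in $O(1/\epsilon^2)$ passes. It carries a matching from one pass to the next, whereas \textsc{Category-Advice} carries only a small label for each offline vertex.

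\subsection{Summary of Our Results}

We reprove the theorem of~\cite{BPS} without relying on any earlier result. Suppose that the optimum is $n$ and that $k$ passes find $m$ edges. The idea is that removing one pass replaces the pair $(n,m)$ by $(n-m,\,2m-n)$. This is two steps of the Fibonacci recurrence taken backwards, and it gives both bounds.

\paragraph{Our Positive Result.} The proof in~\cite{BPS} imports two lemmas on \textsc{Ranking} from~\cite{BM}. It reduces to graphs with a perfect matching, splits the output into three submatchings, and estimates one of them against an auxiliary maximum matching. We instead read off a vertex cover from the first and last passes. The only comparison between passes that this requires takes a few lines to prove. Avoiding the reduction to perfect matchings also avoids a step that is problematic for multipass algorithms (Remark~\ref{rem:deletion}).

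\paragraph{Our Negative Result.} In~\cite{BPS}, the exact output on graphs of Fibonacci size is computed twice: for $k$ passes, and for more than $k$ passes. We build a tight instance of every size, and we only need to check that its last arrivals stay unmatched.

\paragraph{Relation to Earlier Proofs.} The induction that deletes the offline vertices matched in the first pass is from~\cite{BPS}, as is the observation in Lemma~\ref{lem:first}(a). Lemma~\ref{lem:first}(b) is a case of the monotonicity that they take from~\cite{BM}. For graphs with a perfect matching, inequality~\eqref{eq:cover} is implicit in their calculation, and our hard instance is adapted from theirs. Certifying a greedy matching by a cover is a standard technique. Our contributions are the cover itself, which works in every bipartite graph, the use of one recurrence for both bounds, and the resulting formula for all $n$.

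\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:multipass} states the algorithm and proves the theorem. Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} is a bipartite graph $G=(U,V,E)$ together with an arrival order on the online vertices $U$ and an initial ranking $\sigma$ of the offline vertices $V$, given by their names. For $S\subseteq V$, the instance $G-S$ is obtained by deleting $S$ and keeping both orders. We write $\OPT(G)$ for the size of a maximum matching. A \emph{vertex cover} is a set of vertices meeting every edge. It has at least $\OPT(G)$ elements, because the edges of a matching are disjoint.

Let $F_0=0$, $F_1=1$, and $F_j=F_{j-1}+F_{j-2}$, and put $\rho_k=F_{2k}/F_{2k+1}$. Then $\rho_0=0$, and for $k\ge1$,
\[
\rho_k=\frac{F_{2k-1}+F_{2k-2}}{2F_{2k-1}+F_{2k-2}}=\frac{1+\rho_{k-1}}{2+\rho_{k-1}}.
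\]
The sequence $\rho_k$ therefore increases to the positive fixed point of $x\mapsto(1+x)/(2+x)$, which is $1/\varphi$ for the golden ratio $\varphi=(1+\sqrt5)/2$. Clearing the denominator shows that, for all $m$ and $n$,
\begin{equation}\label{eq:step}
m\ge\rho_k\,n\quad\Longleftrightarrow\quad 2m-n\ge\rho_{k-1}\,(n-m).
\end{equation}

\subsection{The \textsc{Ranking} Algorithm}

Given a ranking of $V$, \textsc{Ranking} starts with all offline vertices \emph{free}. Each arriving online vertex takes its highest-ranked free neighbor, if it has a free neighbor at all. The resulting matching is \emph{maximal}: every neighbor of an unmatched online vertex is matched.

\section{Deterministic Multipass Online Algorithms}
\label{sec:multipass}

The \textsc{$k$-pass Category-Advice} algorithm runs \textsc{Ranking} $k$ times on the same arrival sequence. In pass $i$, the offline vertices that no earlier pass has matched are ranked highest. They are followed by those first matched in pass $i-1$, then by those first matched in pass $i-2$, and so on down to pass $1$. Each of these categories is ordered internally by $\sigma$. Let $M_i$ be the matching built in pass $i$. The algorithm outputs $M_k$. We write $\ALG_k(G)=|M_k|$ and set $\ALG_0(G)=0$.

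\begin{theorem}\label{thm:main}
For all $k,n\ge1$,
\[
\min\{\ALG_k(G):\OPT(G)=n\}=\left\lceil\frac{F_{2k}}{F_{2k+1}}\,n\right\rceil,
\]
and the minimum is attained with $|U|=|V|=n$. In particular, the absolute and asymptotic approximation ratios of \textsc{$k$-pass Category-Advice} both equal $F_{2k}/F_{2k+1}$, which tends to $1/\varphi$ as $k\to\infty$.

If $k=k(n)$ depends arbitrarily on the number $n$ of vertices per side, the asymptotic ratio is at most $1/\varphi$, with equality whenever $k(n)\to\infty$. For constant $k$, the algorithm has a semi-streaming implementation in $O(n)$ space.
\end{theorem}

\begin{proof}
The formula is the combination of Lemmas~\ref{lem:pos} and~\ref{lem:neg} below. The same lemmas place the worst ratio on graphs with $n$ vertices per side between $\rho_k$ and $\rho_k+1/n$, for every $k$. As $\rho_k$ increases to $1/\varphi$, all claims about ratios follow.

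For the space bound, record for each offline vertex the first pass that matched it, if any, and whether it is currently free. An online vertex is handled by scanning its neighbors and remembering the best free one. The edges of the last pass are output as they are chosen. This uses $O(n\log(k+1))$ bits of working memory.
\end{proof}

\subsection{Positive Result}

Let $V_1$ denote the set of offline vertices matched in the first pass.

\begin{lemma}\label{lem:first}
For every instance $G$ and every $k\ge1$:
\begin{enumerate}
\item[(a)] exactly $\ALG_{k-1}(G-V_1)$ edges of $M_k$ avoid $V_1$;
\item[(b)] every online vertex matched in $M_1$ is matched in $M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No edge of $M_1$ avoids $V_1$. Every later pass ranks $V_1$ last, so its edges avoiding $V_1$ are those that \textsc{Ranking} would choose on $G-V_1$ under the induced ranking. This ranking is $\sigma$ in pass $2$, and it is then updated from these edges alone by the rule of the algorithm. Thus passes $2,\dots,k$, restricted to $G-V_1$, are passes $1,\dots,k-1$ of the algorithm on $G-V_1$.

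(b) We show that in pass $k$ every such vertex finds its $M_1$-partner free. Let $u$ be the earliest vertex for which this fails, so that its partner $v\in V_1$ is taken in pass $k$ by an earlier vertex $u'$. In pass $1$, the vertex $v$ was free when $u'$ arrived, so $u'$ took some $v'\in V_1$ that $\sigma$ ranks above $v$. Pass $k$ also orders $V_1$ by $\sigma$, and by the choice of $u$, it has $v'$ free when $u'$ arrives. Hence $u'$ does not take $v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pos}
For every instance $G$ and every $k\ge0$, we have $\ALG_k(G)\ge\rho_k\OPT(G)$.
\end{lemma}

\begin{proof}[Proof by induction on $k$.]
The case $k=0$ is trivial. For $k\ge1$, let $n=\OPT(G)$, $m=\ALG_k(G)$, and $m'=\ALG_{k-1}(G-V_1)$.

Let $C$ consist of the online vertices matched in $M_k$ and the offline vertices matched in both $M_1$ and $M_k$. By Lemma~\ref{lem:first}(b), an online vertex outside $C$ is unmatched in both matchings. By maximality, its neighbors are matched in both, so they lie in $C$. Thus $C$ is a vertex cover, and Lemma~\ref{lem:first}(a) gives
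\begin{equation}\label{eq:cover}
n\le|C|=m+(m-m').
\end{equation}
Lemma~\ref{lem:first}(b) also gives $|V_1|=|M_1|\le m$, so $\OPT(G-V_1)\ge n-m$. By the inductive hypothesis,
\[
2m-n\;\ge\;m'\;\ge\;\rho_{k-1}(n-m),
\]
and~\eqref{eq:step} yields $m\ge\rho_k n$.
\end{proof}

\begin{remark}\label{rem:deletion}
The argument in the arXiv version of~\cite{BPS} deletes the vertices missed by a maximum matching, on the grounds that a deletion cannot help \textsc{Ranking}. This is true for a fixed ranking, but a deletion may alter the rankings of later passes. For example, let $V=\{1,2,3,4\}$, and let the online neighborhoods be $\{1,2\}$, $\{1\}$, $\{2,4\}$, $\{3,4\}$, $\{3\}$, in order of arrival. Two passes find three edges, but they find four once the third online vertex is deleted. Our proof does not use this reduction, and Theorem~\ref{thm:main} confirms that its conclusion is correct.
\end{remark}

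\subsection{Negative Result}

We now use the other direction of~\eqref{eq:step}.

\begin{lemma}\label{lem:neg}
For all $k,n\ge0$, there is an instance $G_{k,n}$ with $n$ vertices per side and a perfect matching such that $\ALG_i(G_{k,n})\le\lceil\rho_k n\rceil$ for all $0\le i\le k$.
\end{lemma}

\begin{proof}[Proof by induction on $k$.]
For $k=0$, take $n$ disjoint edges. For $k\ge1$, let $m=\lceil\rho_k n\rceil$ and $d=n-m\ge0$. By~\eqref{eq:step}, the integer $m-d=2m-n$ is at least $\rho_{k-1}d$. Hence $m-d\ge\lceil\rho_{k-1}d\rceil\ge0$.

List the online vertices as $u_1,\dots,u_n$ in order of arrival, and the offline vertices as $v_1,\dots,v_n$ in the order $\sigma$. The edges of $G_{k,n}$, shown in Figure~\ref{fig:hard}, are:
\begin{itemize}
\item all edges between $u_1,\dots,u_m$ and $v_1,\dots,v_m$;
\item the edges $(u_{m+j},v_j)$ for $1\le j\le d$;
\item an order-preserving copy of $G_{k-1,d}$ between $u_1,\dots,u_d$ and $v_{m+1},\dots,v_n$.
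\end{itemize}
A perfect matching of the copy, the edges $(u_{m+j},v_j)$, and the edges $(u_j,v_j)$ for $d<j\le m$ together form a perfect matching.

The first pass matches $u_j$ to $v_j$ for $j\le m$, and nothing else. So $V_1=\{v_1,\dots,v_m\}$, and deleting $V_1$ leaves $G_{k-1,d}$ and isolated online vertices. Now consider any pass $i$ with $1\le i\le k$. By Lemma~\ref{lem:first}(a) and the inductive hypothesis, at most $m-d$ of $u_1,\dots,u_m$ are matched outside $V_1$. The others, at least $d$ in number, take $v_1,v_2,\dots$ in turn. Thus $v_1,\dots,v_d$ are taken before $u_{m+1}$ arrives, and $u_{m+1},\dots,u_n$ all stay unmatched.
\end{proof}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & v_1,\dots,v_d & v_{d+1},\dots,v_m & v_{m+1},\dots,v_n\\ \hline
u_1,\dots,u_d & J & J & G_{k-1,d}\\
u_{d+1},\dots,u_m & J & J & 0\\
u_{m+1},\dots,u_n & I & 0 & 0
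\end{array}
\]
\caption{The biadjacency matrix of $G_{k,n}$. Here $J$ is an all-ones block and $I$ is the identity.}
\label{fig:hard}
\end{figure}

\begin{remark}
The single instance $G_{n+1,n}$ is hard for any number of passes. One of its first $n+1$ passes matches no new offline vertex, and all later passes repeat that one. Hence no pass ever finds more than $\lceil n/\varphi\rceil$ edges, and choosing the number of passes adaptively does not help.
\end{remark}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

The worst case of \textsc{$k$-pass Category-Advice} is governed by the equivalence~\eqref{eq:step}. A vertex cover shows that no instance does worse than this recurrence predicts, and a recursive instance meets the prediction. Both arguments rely on the vertices of $V_1$ remaining at the bottom of the ranking. This suggests the following question.

\begin{openproblem}
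Suppose that each pass ranks the offline vertices in increasing order of the number of earlier passes that matched them, with ties resolved by $\sigma$. For $k\le2$ this is the algorithm above. What is its exact ratio for larger $k$?
\end{openproblem}

\end{document}
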